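\documentclass{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\uG}{\underline{G}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\bV}{\bar{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ztwo}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Elementary divisors and local densities when $p=2$]
{Elementary divisors and local densities of quadratic lattices in residue characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass of a genus of quadratic lattices is governed by local densities, of which the dyadic ones are the hardest to evaluate. Over an unramified extension of $\ZZ_2$, Cho evaluated them by constructing a smooth model of the orthogonal group and determining the maximal reductive quotient of its special fiber. We give a short, self-contained proof of these results. The model is cut out by one quadratic equation from an explicit ring of tensors. The connected component of an isometry $g$ is read off from the elementary divisors of $1-g$, and the components are separated by the Dickson invariants of a single representation.
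\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Smith, Minkowski and Siegel, the mass of a genus of quadratic lattices is determined by its local densities, one at each prime. These were evaluated over $\ZZ_p$ by Pall \cite{P} for odd $p$ and by Watson \cite{Wat} for $p=2$. Conway and Sloane \cite{CS} brought the answer to its standard form, supporting it by heuristics and numerical tests.

Gan and Yu \cite{GY} expressed the local density through the number of points on the special fiber $\tG$ of a canonical smooth model $\uG$ of the orthogonal group, and they found this model in odd residue characteristic. Cho \cite{C1} carried out their program over all unramified extensions of $\ZZ_2$. He constructed $\uG$, determined the maximal reductive quotient of $\tG$ with its large component group, and deduced the density formula \cite[Theorems 3.7, 4.12, 5.2]{C1}. His proof follows six families of sublattices through block matrices and solves the resulting equations in nine configurations of Jordan types.

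Two later works offer other routes. Brandhorst and Veniani \cite{BV} count isometries modulo $2^m$ over $\ZZ_2$ by an induction with eight parity cases; they treat neither extensions of $\ZZ_2$ nor the group scheme. The closest work is that of Cho, Lee and Lee \cite{CLL}, who cover all dyadic fields, including ramified ones. They obtain $\uG$ from \cite{C2} and the general smoothening theorem. Using Wall's parametrization \cite{Wal}, they factor isometries into reflections and transformations of rank two, and conclude that reflections generate the component group. They then need three more arguments: a lifting of elements of odd order to prove unipotence, a factorization of the universal isometry to find the integral Lie lattice, and unramified descent with Gauss sums to find the relations among the reflections.

This paper proves the three theorems of \cite{C1} in full, as Theorems \ref{thm:model}, \ref{thm:fiber} and \ref{thm:density}, without any of those arguments. There are three simplifications.
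\begin{enumerate}
\item We write the model down in closed form. For Cho's lattices $B_i$, the sum $T=\sum_i2^{-i}B_i\otimes B_i$ is a ring, and $\uG=\{1+x : x\in T,\ x+x^*+x^*x=0\}$. Smoothness, unipotence and the volume all follow from short computations in $T$.
\item One application of the elementary divisor theorem to $1-g$ shows that an isometry $g$ lies in $\uG$ and also finds its connected component. No inductive factorization is needed.
\item After adjoining $\sqrt2$, the $B_i$ fit into one even lattice. Its reduction splits into orthogonal pieces, and their Dickson invariants give all the characters of the component group at once.
\end{enumerate}

Several ideas are borrowed. Cutting $\uG$ out of a lattice of endomorphisms by a smooth quadratic map is the method of \cite{GY,C1,C2}; in \cite{C2} such a lattice is reached by iteration. The use of Wall's formula with vectors from the $B_i$, the connected families of reflections, the graph of relations among them, and the tangent space proof of surjectivity are in \cite{CLL}. Our $T$ is an associative counterpart of the Lie lattice $\sum_i2^{-i}\bigwedge^2B_i$ found there. Generation theorems for dyadic integral orthogonal groups go back to O'Meara and Pollak \cite{OP}. No result of these papers is assumed below, except a uniqueness statement from \cite{GY} that identifies our model with Cho's.

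Section 2 fixes notation. We construct $\uG$ in Section 3, determine $\tG$ in Section 4, and compute the density in Section 5. Section 6 treats sums of squares as an example.

\section{Quadratic lattices and notations}

\subsection{Notations}

Let $F/\mathbb{Q}_2$ be finite and unramified, with valuation ring $A$ and residue field $\kappa$ of cardinality $f$. The letter $R$ stands for the strict henselization $A^{sh}$ or for the valuation ring of a finite unramified extension of $F$. A subscript $R$ denotes extension of scalars.

Fix a free $A$-module $L$ of rank $n\ge1$ with a symmetric bilinear form $\langle-,-\rangle:L\times L\to A$ that is nondegenerate on $V=L\otimes_AF$. Put $q(v)=\langle v,v\rangle$, and let $L^\#$ be the dual lattice. If $\Gamma$ is a Gram matrix of $L$, the local density, normalized as in \cite{C1,CLL}, is
\begin{equation}\label{eq:density}
\beta_L=\frac12\lim_{m\to\infty}f^{-mn(n-1)/2}\,\#\{X\in \mathrm{M}_n(A/2^mA): {}^tX\Gamma X\equiv\Gamma \bmod 2^m\}.
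\end{equation}

We identify $V\otimes V$ with $\End(V)$ by $(u\otimes v)(y)=\langle v,y\rangle u$, and write $x^*$ for the adjoint of $x$. Then $\End(L)=L\otimes L^\#$, and
\[
(u\otimes v)^*=v\otimes u,\qquad (u\otimes v)(u'\otimes v')=\langle v,u'\rangle\,u\otimes v'.
\]

Choose a Jordan splitting $L=\bigoplus_{i\in\ZZ}L_i$ \cite[\S91C]{O}. Thus the sum is orthogonal, $2^{-i}\langle-,-\rangle$ is unimodular on $L_i$, and $L_i=0$ for $i<0$. Let $n_i$ be the rank of $L_i$. We say that $L_i$ is \emph{of type I} if $2^{-i}q$ takes a unit value on it, and \emph{of type II} otherwise. An integer $i$ is \emph{bound} if $L_{i-1}$ or $L_{i+1}$ is of type I, and \emph{free} otherwise.

\subsection{Lattices}

For $i\in\ZZ$, define the lattice
\[
B_i=\{v\in L\cap2^iL^\# : q(v)\in2^{i+1}A\}.
\]
The definition gives $B_{-1}=L$ and
\begin{equation}\label{eq:B}
2B_i\subset B_{i+1}\subset B_i,\qquad \langle B_i,B_j\rangle\subset2^{\max(i,j)}A.
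\end{equation}
On $B_i$ we have the $A$-valued quadratic form $q_i=2^{-i-1}q$, whose polar form is $2^{-i}\langle-,-\rangle$. Put
\[
Z_i=\{z\in B_i: q_i(z)\in2A,\ \langle z,B_i\rangle\subset2^{i+1}A\},\qquad \bV_i=B_i/Z_i,
\]
and let $\bar q_i$ be the induced quadratic form on the $\kappa$-vector space $\bV_i$. On the radical of its polar form, $\bar q_i$ is an injective Frobenius-semilinear map to $\kappa$. As $\kappa$ is perfect, this radical has dimension $0$ or $1$, according as $\dim\bV_i$ is even or odd.

Similarly, $2^{-i}q \bmod 2$ is semilinear on $L_i/2L_i$, so its kernel has codimension $1$ in type I and $0$ in type II. We may therefore choose a basis $e_1,\dots,e_n$ of $L$, with $e_\mu\in L_{i_\mu}$, as follows. Each $L_j$ of type I contains exactly one basis vector $o_j$ with $2^{-j}q(o_j)$ a unit. All other basis vectors, called \emph{even}, satisfy $q(e_\mu)\in2^{i_\mu+1}A$.

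The lattice $L\cap2^kL^\#$ has basis $2^{\max(0,k-i_\mu)}e_\mu$. On it $2^{-k}q\bmod 2$ is additive, and it vanishes on each of these vectors other than $o_k$. Hence
\begin{equation}\label{eq:basis}
B_k=\bigoplus_\mu2^{s_\mu(k)}Ae_\mu,\qquad
s_\mu(k)=\begin{cases}1&\text{if }e_\mu=o_k,\\ \max(0,k-i_\mu)&\text{otherwise.}\end{cases}
\end{equation}
The same computation works over $R$, so the formation of $B_k$ commutes with extension to $R$.

A \emph{root of level $i$} is a vector $v\in(B_i)_R$ such that $q_i(v)$ is a unit. Its reflection is
\[
\tau_v=1-q_i(v)^{-1}\,2^{-i}v\otimes v.
\]
Put $\mathcal I=\{i:\bV_i\ne0\}$. If $i\in\mathcal I$, then $L$ contains a root of level $i$. If $i\notin\mathcal I$, then $q_i$ vanishes modulo $2$ on $(B_i)_R$.

\begin{Lem}\label{lem:lattices}
Put $B_i^+=B_{i+1}+2B_{i-1}$.
\begin{enumerate}
\item We have $B_i^+\subset Z_i$. The quotient $B_i/B_i^+$ is spanned by the even basis vectors of $L_i$, together with $o_{i+1}$ and $2o_{i-1}$ when these exist.
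\item If $L_j$ is of type I, then $o_j$ is a root of level $j-1$ and $2o_j$ is a root of level $j+1$. If $i$ is bound, then $\dim\bV_i$ is odd.
\item If $i$ is free and $\dim\bV_i$ is odd, then $L_i$ is of type I and of even rank.
\end{enumerate}
\end{Lem}

\begin{proof}
The inclusion in (1) follows from \eqref{eq:B} and the definitions. For the spanning set, compare \eqref{eq:basis} for $k=i-1,i,i+1$.

For (2), the value $q_{j-1}(o_j)=q_{j+1}(2o_j)=2^{-j}q(o_j)$ is a unit. Moreover $\langle o_j,B_{j-1}\rangle\subset2^jA$ and $\langle2o_j,B_{j+1}\rangle\subset2^{j+2}A$. So these roots give nonzero vectors in the polar radicals of $\bV_{j-1}$ and $\bV_{j+1}$.

In (3), the space $\bV_i$ is a quotient of the span $E\subset L_i/2L_i$ of the even basis vectors. The alternating form $2^{-i}\langle-,-\rangle$ on $E$ must then be degenerate. It is nondegenerate on $L_i/2L_i$, so $E$ is a hyperplane and its radical is a line. Thus $L_i$ is of type I and $n_i-1=\dim E$ is odd.
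\end{proof}

\begin{Def}\label{def:chains}
Let $\alpha$ be the number of free $i$ with $\dim\bV_i$ odd. By Lemma \ref{lem:lattices}(3), it counts the constituents called free of type $I^e_1$ in \cite{C1}. Let $\beta$ be the number of $j$ such that $L_j$ is of type I and $L_{j+2}$ is of type II.

Join $j-1$ to $j+1$ by an edge whenever $L_j$ is of type I. A \emph{chain} is a connected component of the resulting graph on $\ZZ$. Let $\mathcal C$ be the set of chains contained in $\mathcal I$.
\end{Def}

By Lemma \ref{lem:lattices}, the set $\mathcal I$ is finite and is partitioned by $\mathcal C$. The members of $\mathcal C$ are of three kinds:
\begin{enumerate}
\item[(a)] the singletons $\{i\}$ with $\dim\bV_i$ even and positive;
\item[(b)] $\alpha$ singletons $\{i\}$ with $i$ free and $\dim\bV_i$ odd;
\item[(c)] $\beta$ chains of bound integers, whose largest elements are the integers $j+1$ with $j$ as in the definition of $\beta$.
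\end{enumerate}

\subsection{Facts on algebraic groups}

Besides the Jacobian criterion and Hensel's lemma, we use the following standard facts; see \cite[Appendix C]{Con} for the first and \cite{Bo} for the others.
\begin{enumerate}
\item[(F1)] Let $E$ be a quadratic space over $\kappa$ whose polar radical contains no nonzero isotropic vector. Then $\mathrm O(E)^{\red}$ is smooth of dimension $\binom{\dim E}2$, with reductive identity component $\mathrm{SO}(E)$. It is connected if $\dim E$ is odd. If $\dim E$ is even and positive, the Dickson invariant $\mathrm O(E)\to\Ztwo$ is a homomorphism of algebraic groups with kernel $\mathrm{SO}(E)$, and it is nontrivial on every reflection.
\item[(F2)] A finite normal subgroup of a connected reductive group over $\bar\kappa$ is central, and so consists of semisimple elements.
\item[(F3)] A smooth connected unipotent $\kappa$-group of dimension $l$ has $f^l$ rational points, and every torsor under it has a rational point.
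\end{enumerate}

\section{The smooth integral model $\uG$}

\subsection{Main construction}

Put
\[
T=\sum_{i\in\ZZ}2^{-i}B_i\otimes B_i,\qquad H=\{x+x^*:x\in T\}.
\]
Since $2L\otimes L\subset T\subset\End(L)$, these are lattices of ranks $n^2$ and $n(n+1)/2$. Clearly $T^*=T$.

\begin{Lem}\label{lem:ring}
If $x,y\in T$, then $xy\in T$ and $x^*x\in H$.
\end{Lem}

\begin{proof}
Take generators $x=2^{-i}u\otimes v$ and $y=2^{-j}u'\otimes v'$, with $u,v\in B_i$ and $u',v'\in B_j$. By \eqref{eq:B},
\[
xy=2^{-i-j}\langle v,u'\rangle\,u\otimes v'\in2^{-k}B_k\otimes B_k,\qquad k=\min(i,j).
\]
So $T$ is closed under products. Also $x^*x=z+z^*$ for $z=q_i(u)\,2^{-i}v\otimes v\in T$. The second assertion passes from generators to sums because
\[
(x+y)^*(x+y)=x^*x+y^*y+x^*y+(x^*y)^*.\qedhere
\]
\end{proof}

By the lemma, the map
\[
\rho(x)=(1+x)^*(1+x)-1=x+x^*+x^*x
\]
is given by polynomials over $A$ in bases of $T$ and $H$. It is thus a morphism $\underline T\to\underline H$ of the associated affine spaces. Define $\uG=\rho^{-1}(0)$, and write its points as $1+x$.

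\begin{Prop}\label{prop:smooth}
The differential of $\rho$ is surjective at every point of $\uG$, and $\uG$ is a smooth affine group scheme over $A$ with generic fiber $\mathrm O(V,q)$.
\end{Prop}

\begin{proof}
Let $1+x$ be a point of $\uG$ over a field $K$. In the finite-dimensional algebra $K\oplus T_K$ obtained by adjoining a unit, we have $(1+x^*)(1+x)=1$. Hence $y\mapsto(1+x^*)y$ is a bijection of $T_K$. The differential $d\rho_x$ is this bijection followed by $z\mapsto z+z^*$, which maps $T_K$ onto $H_K$ by the definition of $H$. So $\uG$ is smooth.

Its generic fiber is $\mathrm O(V,q)$, with multiplication $(x,y)\mapsto x+y+xy$ and inversion $x\mapsto x^*$. These maps are defined on $\underline T$. By flatness they preserve $\uG$ and satisfy the group axioms there.
\end{proof}

\subsection{Presentations of isometries}

Let $d=(d_1,\dots,d_r)$ be a sequence of integers, and put $D=\mathrm{diag}(2^{d_1},\dots,2^{d_r})$. A \emph{presentation of type $d$} over $R$ consists of vectors $v_\mu\in(B_{d_\mu})_R$ and an $r\times r$ matrix $\Omega$ such that
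\begin{equation}\label{eq:pres}
\Omega_{\mu\nu}+\Omega_{\nu\mu}=\langle v_\mu,v_\nu\rangle,\qquad
\Omega_{\mu\nu}\in2^{\max(d_\mu,d_\nu)}R,\qquad
\det(D^{-1}\Omega)\in R^\times.
\end{equation}
By \eqref{eq:B}, the first two conditions let us choose the $v_\mu$ and the entries above the diagonal freely, and they determine the other entries. So presentations of type $d$ are the $R$-points of an open subscheme $W_d$ of an affine space over $A$. To a presentation we attach Wall's transformation
\[
g(v,\Omega)=1-\sum_{\mu,\nu}(\Omega^{-1})_{\mu\nu}\,v_\mu\otimes v_\nu .
\]

\begin{Lem}\label{lem:family}
This formula defines a morphism $W_d\to\uG$.
\end{Lem}

\begin{proof}
Put $\gamma=\Omega^{-1}$ and $x=\sum\gamma_{\mu\nu}v_\mu\otimes v_\nu$. Both $D^{-1}\Omega$ and $\Omega D^{-1}$ are invertible matrices of regular functions on $W_d$. Hence $2^k\gamma_{\mu\nu}$ is regular for $k=\min(d_\mu,d_\nu)$. Since $v_\mu$ and $v_\nu$ lie in $B_k$, we get a morphism $x:W_d\to\underline T$.

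The tensor $x^*x$ has coefficient matrix ${}^t\gamma(\Omega+{}^t\Omega)\gamma={}^t\gamma+\gamma$. So $x^*x=x^*+x$, that is, $\rho(-x)=0$. This holds on the generic fiber, hence on the flat scheme $W_d$.
\end{proof}

\begin{Prop}\label{prop:smith}
Let $g\in\mathrm{Aut}_R(L_R,q)$, and let $2^{d_1},\dots,2^{d_r}$ be the nonzero elementary divisors of $1-g:L_R\to L_R^\#$. Then $g=g(v,\Omega)$ for a presentation of type $d$.
\end{Prop}

\begin{proof}
Put $x=1-g$. That $g$ is an isometry means
\begin{equation}\label{eq:wall}
\langle xu,xu'\rangle=\langle xu,u'\rangle+\langle u,xu'\rangle .
\end{equation}
Choose a basis $u_1,\dots,u_n$ of $L_R$ such that $xu_\nu=0$ for $\nu>r$, and such that the vectors $2^{-d_\mu}xu_\mu$ with $\mu\le r$ are part of a basis of $L_R^\#$. For $\mu,\nu\le r$ put
\[
v_\mu=xu_\mu,\qquad \Omega_{\mu\nu}=\langle v_\mu,u_\nu\rangle\in2^{d_\mu}R.
\]
Then \eqref{eq:wall} gives the first condition in \eqref{eq:pres}. In particular $q(v_\mu)=2\Omega_{\mu\mu}$, so $v_\mu\in(B_{d_\mu})_R$. It also gives $\Omega_{\mu\nu}=\langle v_\mu,v_\nu\rangle-\Omega_{\nu\mu}\in2^{d_\nu}R$, whence the second condition.

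The $r\times n$ matrix $(2^{-d_\mu}\langle v_\mu,u_\nu\rangle)$ has rank $r$ modulo $2$, and its last $n-r$ columns vanish by \eqref{eq:wall}. This gives the third condition. Finally, $1-g(v,\Omega)$ sends $u_\nu$ to $v_\nu$ for $\nu\le r$ and to $0$ for $\nu>r$, so it equals $x$.
\end{proof}

\begin{Thm}\label{thm:model}
The smooth affine group scheme $\uG$ satisfies $\uG(R')=\mathrm{Aut}_{R'}(L_{R'},q)$ for every \'etale $A$-algebra $R'$ and for $R'=A^{sh}$.
\end{Thm}

\begin{proof}
An \'etale $A$-algebra is a product of rings $R$ and of fields containing $F$, and for such fields the claim is clear. We have $\uG(R)\subset\mathrm{Aut}_R(L_R,q)$ because $T\subset\End(L)$. The reverse inclusion follows from Proposition \ref{prop:smith} and Lemma \ref{lem:family}.
\end{proof}

A smooth affine model is determined by its points over \'etale algebras \cite[Proposition 3.7]{GY}. So $\uG$ is the group scheme of \cite{C1}.

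\section{The special fiber}

Let $\tG=\uG\otimes\kappa$, with identity component $\tG^0$. In this section $R=A^{sh}$, so that $\uG(R)\to\tG(\bar\kappa)$ is surjective by Hensel's lemma.

\subsection{The reductive quotient of the identity component}

Let $x=2^{-i}u\otimes v$ with $u,v\in B_i$. By \eqref{eq:B}, we have $xB_j\subset2^{\max(0,j-i)}B_i$, which lies in $B_j^+$ if $j\ne i$. For $j=i$ we have $xB_i\subset B_i$ and $xZ_i\subset2B_i\subset B_i^+$. Therefore
\begin{equation}\label{eq:TZ}
TB_j\subset B_j,\qquad TZ_j\subset B_j^+\subset Z_j .
\end{equation}
So $T$ acts on each $\bV_j$. The element $x$ acts as zero on $\bV_j$ for $j\neq i$, and as $\bar u\otimes\bar v$ on $\bV_i$, where tensors act through the polar form.

This gives homomorphisms $\tG\to\mathrm{GL}(\bV_j)$. The group $\tG$ is reduced and its $\bar\kappa$-points lift to isometries, so we obtain
\[
\varphi=\prod_i\varphi_i:\tG\longrightarrow\prod_i\mathrm O(\bV_i,\bar q_i)^{\red}.
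\]
If $v$ is a root of level $i$, then $\varphi_i(\tau_v)$ is the reflection in $\bar v$, and $\varphi_j(\tau_v)=1$ for $j\ne i$.

\begin{Prop}\label{prop:identity}
The morphism $\varphi$ is smooth. It maps $\tG^0$ onto $\prod_i\mathrm{SO}(\bV_i,\bar q_i)$, and its kernel in $\tG^0$ is the unipotent radical.
\end{Prop}

\begin{proof}
The Lie algebra of $\tG$ is the kernel of the map $T_\kappa\to H_\kappa$, $x\mapsto x+x^*$. It contains the classes of $2^{-i}(u\otimes v-v\otimes u)$ for $u,v\in B_i$. Hence the image of $d\varphi$ contains the endomorphisms given by all alternating tensors on each single $\bV_i$.

A tensor that acts as zero on $\bV_i$ has rank at most $1$, because the polar radical has dimension at most $1$. If it is alternating, it is therefore zero. So $d\varphi$ has rank at least $\sum_i\binom{\dim\bV_i}2$. By (F1), $\varphi$ is smooth, and it maps $\tG^0$ onto the identity component of the target.

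Let $1+x\in\uG(R)$ lift a point of $\ker\varphi$. Then $x(B_j)_R\subset(Z_j)_R$, and \eqref{eq:TZ} gives
\[
x^2(B_j)_R\subset(B_{j+1})_R+2L_R .
\]
As $B_{-1}=L$ and $B_j\subset2L$ for large $j$, the map $x$ is nilpotent on $L_R/2L_R$. Hence $x^m\in2T_R$ for large $m$, and the image of $1+x$ in $\tG(\bar\kappa)$ has $2$-power order. Thus $\ker\varphi$ is smooth and unipotent.

Put $K=\tG^0\cap\ker\varphi$. Since $\tG^0/K$ is reductive, $K^0$ is the unipotent radical of $\tG^0$. The finite unipotent group $K/K^0$ is normal in the connected reductive group $\tG^0/K^0$, so it is trivial by (F2).
\end{proof}

\subsection{Generators of the component group}

Let $\Pi$ be the component group of $\tG_{\bar\kappa}$. If $W_d(R)$ is nonempty, then $W_d\otimes\bar\kappa$ is a nonempty open subset of an affine space, hence connected. By Lemma \ref{lem:family}, \emph{all isometries with a presentation of type $d$ have the same class in $\Pi$.}

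Taking $d=(i)$ with $i\in\mathcal I$, we see that the reflections in the roots of level $i$ have a common class $\sigma_i$. We have $\sigma_i^2=1$, and $\sigma_i$ is central because $g\tau_vg^{-1}=\tau_{gv}$. If $L_j$ is of type I, then $\tau_{o_j}=\tau_{2o_j}$ gives $\sigma_{j-1}=\sigma_{j+1}$ by Lemma \ref{lem:lattices}(2). So $\sigma_i$ depends only on the chain containing $i$.

\begin{Prop}\label{prop:generators}
Let $g$ have a presentation $(v,\Omega)$ of type $d$, and let $k_1,\dots,k_m$ be the integers that occur an odd number of times in $d$. Then these lie in $\mathcal I$, and the class of $g$ is $\sigma_{k_1}\cdots\sigma_{k_m}$.
\end{Prop}

\begin{proof}
The $(\mu,\nu)$ entry of $D^{-1}\Omega$ is divisible by $2$ when $d_\mu<d_\nu$. So this matrix is block triangular modulo $2$, with one invertible diagonal block for each integer $i$ in $d$. If $i\notin\mathcal I$, that block is alternating modulo $2$ by \eqref{eq:pres}, so it has even size. This proves the first claim.

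After a permutation, $d=(k_1,\dots,k_m,j_1,j_1,j_2,j_2,\dots)$. Choose roots $w_\mu$ of levels $k_\mu$. Let $\Omega'$ be the upper triangular matrix with
\[
\Omega'_{\mu\mu}=q(w_\mu)/2,\qquad \Omega'_{\mu\nu}=\langle w_\mu,w_\nu\rangle\quad(\mu<\nu).
\]
The vectors $(w_1,\dots,w_m,0,\dots,0)$ and the block diagonal matrix
\[
\Omega'\oplus\begin{pmatrix}0&2^{j_1}\\-2^{j_1}&0\end{pmatrix}\oplus\begin{pmatrix}0&2^{j_2}\\-2^{j_2}&0\end{pmatrix}\oplus\cdots
\]
form another presentation of type $d$. Its isometry is $g(w,\Omega')$, which therefore has the same class as $g$.

It remains to recall the classical identity $g(w,\Omega')=\tau_{w_1}\cdots\tau_{w_m}$. Applying the reflections in turn to $y$ gives $y-\sum c_\mu w_\mu$, where
\[
c_\mu\, q(w_\mu)/2=\Big\langle w_\mu,\ y-\sum_{\nu>\mu}c_\nu w_\nu\Big\rangle .
\]
These equations say that $\Omega'c=(\langle w_\mu,y\rangle)_\mu$, which is the identity.
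\end{proof}

By Proposition \ref{prop:smith}, every isometry has a presentation. So $\Pi$ is generated by commuting elements of order at most $2$, one for each chain in $\mathcal C$.

\subsection{Characters of the component group}

\begin{Prop}\label{prop:characters}
For each $C\in\mathcal C$ there is a homomorphism $\chi_C:\tG\to\Ztwo$ over $\kappa$ that is nontrivial on $\sigma_i$ exactly when $i\in C$. Consequently $(\chi_C)_C$ induces an isomorphism $\Pi\cong(\Ztwo)^{\mathcal C}$.
\end{Prop}

\begin{proof}
Let $\pi=\sqrt2$ and $A'=A[\pi]$; the residue field of $A'$ is again $\kappa$. In $V'=V\otimes_AA'$, equipped with the quadratic form $Q=q/2$, consider the lattice
\[
M=\sum_i\pi^{-i}A'B_i\subset A'L^\# .
\]
For $v\in B_i$ we have $Q(\pi^{-i}v)=q_i(v)$. By \eqref{eq:B},
\[
\langle\pi^{-i}B_i,\pi^{-j}B_j\rangle\subset\pi^{|i-j|}A'.
\]
So $Q$ is integral on $M$, and the images $U_i$ of $\pi^{-i}B_i$ in $U=M/\pi M$ are mutually orthogonal. Also $T\subset M\otimes M$, and the image of $T$ in $U\otimes U$ lies in $\sum_iU_i\otimes U_i$.

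Since $\pi^{-i}B_i^+\subset\pi M$, Lemma \ref{lem:lattices}(1) shows that $U_i$ is spanned by the images of
\[
\pi^{-i}e_\mu\quad(e_\mu\in L_i\text{ even}),\qquad \pi^{1-j}o_j\quad(j=i\pm1,\ L_j\text{ of type I}).
\]
As $i$ varies, this lists just $n$ vectors, so they form a basis of $U$. Two of the $U_i$ share a basis vector only if their indices are joined by an edge. Hence $U$ is the orthogonal \emph{direct} sum of the spaces $U_C=\sum_{i\in C}U_i$, where $C$ runs over all chains.

Embed $M$ in $P=M\oplus\mathrm{Hom}(M,A')$, with the quadratic form $(y,\xi)\mapsto Q(y)+\xi(y)$. Its polar form is unimodular, and $M\otimes M$ acts on $P$ through this polar form. On the generic fiber, a tensor $x\in T$ acts as $x$ on $V'$ and as zero on the orthogonal complement of $V'$. So $1+x$ acts as an isometry if it is one on $V$. By flatness we obtain a homomorphism $\uG_{A'}\to\mathrm O(P)$, and hence $\tG\to\mathrm O(P/\pi P)$.

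Now $P/\pi P$ is the orthogonal sum of the even-dimensional nondegenerate spaces
\[
P_C=U_C\oplus\mathrm{Hom}(U_C,\kappa).
\]
The tensors in $\sum_iU_i\otimes U_i$ preserve each $P_C$, so $\tG$ does too. Let $\chi_C$ be the Dickson invariant of the action on $P_C$. If $v\in L$ is a root of level $i$, then $\tau_v$ acts as the reflection in the image of $\pi^{-i}v$, a vector of $U_i$. This is a reflection on $P_C$ if $i\in C$, and the identity on $P_C$ otherwise. The first assertion follows from (F1).

Thus $(\chi_C)_C$ maps the generators of $\Pi$ found above to the standard basis of $(\Ztwo)^{\mathcal C}$, which proves the second assertion.
\end{proof}

\begin{Rmk}
Propositions \ref{prop:smith} and \ref{prop:generators} give a formula for these characters. For $g\in\uG(R)$, the value $\chi_C(g)$ is the parity of the number of elementary divisors $2^i$ of $1-g:L_R\to L_R^\#$ with $i\in C$.
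\end{Rmk}

\subsection{The maximal reductive quotient}

Let $\psi:\tG\to(\Ztwo)^{\alpha+\beta}$ be the product of the $\chi_C$ over the chains of kinds (b) and (c) listed after Definition \ref{def:chains}.

\begin{Thm}\label{thm:fiber}
The homomorphism
\[
\varphi\times\psi:\tG\longrightarrow\prod_i\mathrm O(\bV_i,\bar q_i)^{\red}\times(\Ztwo)^{\alpha+\beta}
\]
is surjective, and its kernel is smooth, connected and unipotent. Its target is therefore the maximal reductive quotient of $\tG$.
\end{Thm}

\begin{proof}
By (F1), the component group of the target is $(\Ztwo)^{\mathcal C}$, where the chains of kind (a) correspond to the disconnected orthogonal groups. The class $\sigma_i$ maps to the basis vector indexed by the chain of $i$. So $\varphi\times\psi$ is bijective on component groups, by Proposition \ref{prop:characters}. On identity components it is described by Proposition \ref{prop:identity}, which finishes the proof.
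\end{proof}

\section{Comparison of volumes and final formulas}

Let $S$ be the lattice of symmetric tensors in $L^\#\otimes L^\#$. Equivalently, $S$ consists of the $h=h^*$ with $\langle hL,L\rangle\subset A$. Normalize the Haar measures on $\End(V)$ and on $S\otimes F$ by $\vol(\End(L))=\vol(S)=1$.

Let $t$ be the number of $L_i$ of type I. Let $b$ be the number of $i$ such that $L_i$ and $L_{i+1}$ are both of type I, and let $c$ be the total rank of the $L_i$ of type II. Put
\[
N=t-b+c+\sum_{i<j}i\,n_in_j+\sum_ii\,\frac{n_i(n_i+1)}2 .
\]

\begin{Lem}\label{lem:volume}
We have $\vol(T)/\vol(H)=f^N$.
\end{Lem}

\begin{proof}
By \eqref{eq:basis}, the lattice $T$ has basis $2^{m_{\mu\nu}}e_\mu\otimes e_\nu$, where
\[
m_{\mu\nu}=m_{\nu\mu}=\min_k\big(s_\mu(k)+s_\nu(k)-k\big).
\]
So $H$ has basis $2^{m_{\mu\nu}}(e_\mu\otimes e_\nu+e_\nu\otimes e_\mu)$ for $\mu\le\nu$. The vectors $2^{-i_\mu}e_\mu$ form a basis of $L^\#$. Therefore
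\begin{align*}
\log_f\frac{\vol(T)}{\vol(H)}
&=n+\sum_{\mu\le\nu}(m_{\mu\nu}+i_\mu+i_\nu)-\sum_{\mu,\nu}(m_{\mu\nu}+i_\nu)\\
&=n+\sum_ii\,n_i-\sum_{\mu<\nu}m_{\mu\nu}.
\end{align*}

Suppose that $\mu\ne\nu$ and $i_\mu\le i_\nu$. Then $s_\mu(k)+s_\nu(k)-k$ equals $-i_\mu+\mathrm{dist}(k,[i_\mu,i_\nu])$, increased by $1$ if $o_k\in\{e_\mu,e_\nu\}$. Hence $m_{\mu\nu}=-i_\mu$, unless the increase occurs for every $k\in[i_\mu,i_\nu]$, in which case $m_{\mu\nu}=1-i_\mu$.

The exceptional pairs are the $n-c-t$ pairs formed by some $o_j$ and an even basis vector of $L_j$, and the $b$ pairs $\{o_j,o_{j+1}\}$. Thus
\[
-\sum_{\mu<\nu}m_{\mu\nu}=\sum_{i<j}i\,n_in_j+\sum_ii\binom{n_i}2-(n-c-t)-b,
\]
and the lemma follows.
\end{proof}

\begin{Thm}\label{thm:density}
The local density of $(L,q)$ is
\[
\beta_L=\frac12\,f^N f^{-n(n-1)/2}\,\#\tG(\kappa),
\]
where
\[
\#\tG(\kappa)=2^{\alpha+\beta}f^{\,l}\prod_i\#\mathrm O(\bV_i,\bar q_i)(\kappa),\qquad l=\binom n2-\sum_i\binom{\dim\bV_i}2 .
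\]
\end{Thm}

\begin{proof}
Put $X_m=\{x\in\End(L):\rho(x)\in2^mS\}$. The count in \eqref{eq:density} is $f^{mn^2}\vol(X_m)$, so
\[
2\beta_L=\lim_{m\to\infty}\frac{\vol(X_m)}{\vol(2^mS)} .
\]
The sets $X_m$ are compact and decreasing. By Theorem \ref{thm:model}, their intersection lies in the open set $T$. So for large $m$ we have $X_m\subset T$ and $2^mS\subset2H$. Then $X_m$ is covered by the $\#\tG(\kappa)$ cosets $x_0+2T$ with $1+x_0\in\uG(A)$.

On such a coset, consider the polynomial map $T\to H$ given by
\[
y\longmapsto\tfrac12\rho(x_0+2y)=d\rho_{x_0}(y)+2y^*y .
\]
Modulo $2$ it is a linear surjection, by Proposition \ref{prop:smooth}. By Hensel's lemma, the induced map $T/2^kT\to H/2^kH$ has fibers of equal size for every $k$. So $\rho$ carries the uniform probability measure on $x_0+2T$ to that on $2H$. Using Lemma \ref{lem:volume}, we get
\[
\frac{\vol(X_m)}{\vol(2^mS)}=\#\tG(\kappa)\,\frac{\vol(2T)}{\vol(2H)}=\#\tG(\kappa)\,f^{-n(n-1)/2}f^N .
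\]
The value of $\#\tG(\kappa)$ follows from Theorem \ref{thm:fiber} and (F3).
\end{proof}

\begin{Rmk}
The graph on $\mathcal I$ is a forest with $t$ edges, so $\#\mathcal C=\#\mathcal I-t$. The formula may thus be written
\begin{equation}\label{eq:final}
\beta_L=2^{\#\mathcal I-t-1}f^N\prod_{i\in\mathcal I}\frac{\#\mathrm{SO}(\bV_i,\bar q_i)(\kappa)}{f^{\dim\mathrm{SO}(\bV_i,\bar q_i)}} .
\end{equation}
\end{Rmk}

\section{The local density of $x_1^2+\cdots+x_n^2$}

Let $L=A^n$ with $q=x_1^2+\cdots+x_n^2$ and $n\ge2$. Then $L=L_0$ is of type I, so $t=N=1$ and $\bV_{\pm1}$ are lines. The space $\bV_0$ is a quotient of the hyperplane $\sum x_\mu=0$ in $\kappa^n$. The polar form on this hyperplane is nondegenerate for odd $n$. For even $n$ its radical is spanned by $(1,\dots,1)$, where $q_0$ takes the value $n/2$. Hence $\dim\bV_0=n-2$ if $4\mid n$, and $\dim\bV_0=n-1$ otherwise.

The chains in $\mathcal C$ are $\{-1,1\}$ and $\{0\}$, so $\tG$ has four components. Formula \eqref{eq:final} gives
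\[
\beta_L=2f^{\,1-\dim\mathrm{SO}(\bV_0,\bar q_0)}\,\#\mathrm{SO}(\bV_0,\bar q_0)(\kappa).
\]
This is the dyadic factor used in the mass formula of \cite[Section 6]{C1}.

\end{document}
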